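\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Hbar}{\overline{\mathbb{H}}{}^3}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title{Minimal Surfaces in Nearly Fuchsian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-Fuchsian manifold is nearly Fuchsian if it contains a closed incompressible surface with principal curvatures in $(-1,1)$. When this surface is minimal, a theorem of Uhlenbeck says that there is no other closed minimal surface. We prove that small curvature alone does not give uniqueness. In every large genus there is an open set of nearly Fuchsian manifolds that contain exponentially many incompressible stable minimal surfaces, and linearly many pairwise disjoint ones. We also prove that every closed hyperbolic three-manifold contains immersed surfaces with principal curvatures in $(-1,1)$ that are homotopic to exponentially many minimal surfaces.
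\end{abstract}

\maketitle

\section{Introduction}

Closed surfaces with principal curvatures in $(-1,1)$ control the geometry of a hyperbolic three-manifold to a remarkable degree. Such a surface $S$ is incompressible, the corresponding covering space $M$ is quasi-Fuchsian, and the surfaces parallel to $S$ foliate $M$ (\cite{Uhl83,Eps84,Eps86}). Following Huang and Wang (\cite{HW10}), we call $M$ \emph{nearly Fuchsian}. It is \emph{almost Fuchsian} if $S$ can be chosen minimal. In that case Uhlenbeck (\cite{Uhl83}) proved that $S$ is the only closed minimal surface in $M$, so that the homotopy class has a canonical representative.

Huang and Wang studied the mean curvature flow as a way to find this representative. In passing to nearly Fuchsian manifolds they left two questions open (\cite[\S 6]{HW10}). Is every nearly Fuchsian manifold almost Fuchsian? Can a nearly Fuchsian manifold contain several minimal surfaces, so that the limit of the flow depends on the initial surface?

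Nguyen, Schlenker and Seppi (\cite{NSS25}) answered the first question in the negative. Their examples contain a minimal surface with principal curvatures in $[-1,1]$, and that surface is still unique. They also showed that $M$ is almost Fuchsian if the principal curvatures of $S$ are below a small universal constant. Quasi-Fuchsian manifolds with several minimal surfaces were found in \cite{And83,Wan12,HW15}, but those constructions do not provide a surface of small curvature.

Our main result answers the second question.

\begin{theorem}\label{main}
There are constants $\lambda\in(0,1)$, $c>0$ and $g_0$ with the following property. For every $g\ge g_0$, the quasi-Fuchsian space of genus $g$ has a nonempty open subset in which every manifold $M$ contains:
\begin{enumerate}
\item a closed incompressible surface $S$ with principal curvatures in $(-\lambda,\lambda)$;
\item at least $2^{cg}$ distinct embedded stable minimal surfaces isotopic to $S$;
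\item at least $cg$ pairwise disjoint embedded stable minimal surfaces isotopic to $S$.
\end{enumerate}
\end{theorem}

Thus a fixed curvature bound $\lambda<1$ need not give any bound on the number of minimal surfaces. The phenomenon is not confined to specially chosen groups. It occurs in every cocompact lattice.

\begin{theorem}\label{closed}
Let $N$ be a closed hyperbolic three-manifold, and let $\lambda$ be as in Theorem \ref{main}. There is $c(N)>0$ such that $N$ contains closed immersed surfaces of arbitrarily large genus $g$, with principal curvatures in $(-\lambda,\lambda)$, each of which is homotopic to at least $2^{c(N)g}$ stable minimal immersions with pairwise distinct images.
\end{theorem}

In particular, every closed hyperbolic three-manifold has covers that are nearly Fuchsian but not almost Fuchsian. The proof uses an approximation result of independent interest (Theorem \ref{approx}): any compact part of a complete disk of small curvature, totally geodesic at infinity, extends to a closed surface of small curvature in $N$.

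Both theorems come from one Jordan domain, given by the formula \eqref{y}. At each of many scales it resembles two opposite sectors, whose opening increases slowly with the scale. A direct computation shows that its boundary spans a complete disk of small curvature. On the other hand, a catenoid joins the two complementary sectors at a scale where the opening is narrow, and another joins the two sectors at a scale where it is wide. A minimal disk can avoid either catenoid, but not both. We insert many copies of this configuration into a closed surface, and each copy offers an independent choice.

The description of surfaces by conformal metrics at infinity is due to Epstein (\cite{Eps84,Eps86}). The use of catenoids as barriers to obtain $2^k$ minimal surfaces is due to Huang and Wang (\cite{HW15}), and was developed further in \cite{HLS23}. The new point is that such barriers are compatible with small curvature. We do not determine the best value of $\lambda$, nor the least genus in which uniqueness fails.

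\subsection*{Plan of the paper}
Section 2 collects the facts we need on surfaces of small curvature and on barriers. In \S 3 we construct the domain and the disk it spans. Theorem \ref{main} is proved in \S 4 (the minimal surfaces) and \S 5 (the manifolds). In \S 6 we draw consequences for flows and foliations, and prove Theorem \ref{closed}.

\section{Preliminaries}

We write $\Hbar=\H^3\cup\widehat{\C}$ and $\Rbar=[-\infty,\infty]$. In coordinates, $\H^3$ is the upper half-space $\{(z,t):z\in\C,\ t>0\}$.

\subsection{Nearly Fuchsian manifolds}
A surface has \emph{small curvature} if the supremum of the absolute values of its principal curvatures is less than one.

\begin{lem}[\cite{Eps84,Eps86}]\label{epstein}
A complete connected immersed surface $D$ of small curvature in $\H^3$ is a properly embedded disk bounded by a quasicircle $\Lambda$. Its normal exponential map extends to a homeomorphism
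\[
E:D\times\Rbar\to\Hbar\setminus\Lambda .
\]
\end{lem}

In particular the two Gauss maps $E(\cdot,\pm\infty)$ parametrize the two components of $\widehat\C\setminus\Lambda$.

Suppose that the universal cover of a closed oriented surface $S$ is equivariantly immersed with small curvature. By the lemma, the holonomy acts freely and properly on $\H^3$, and the quotient is a nearly Fuchsian manifold $M=S\times\R$. Adding the conformal boundary gives $\overline M=S\times\Rbar$. We put $S(r)=S\times\{r\}$. A principal curvature $\kappa$ of $S$ gives the principal curvature $\tanh(r+\tanh^{-1}\kappa)$ of $S(r)$. Hence $S\times[-r,r]$ is strictly convex for large $r$. The words \emph{above} and \emph{below} refer to the two ends of $M$.

\subsection{Surfaces from conformal metrics}
We recall Epstein's construction (\cite{Eps84}). For a smooth function $y$ on a plane domain, put
\begin{equation}\label{T}
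T[y]=|\nabla y|^2\,\I-2y\Hess y .
\end{equation}
Suppose $y>0$, and let $\sigma=y^{-2}|dz|^2$. The horospheres based at the points $z$, with Euclidean radii $y(z)$, have the envelope
\[
z\mapsto\left(z-\frac{2y\nabla y}{1+|\nabla y|^2},\ \frac{2y}{1+|\nabla y|^2}\right).
\]
This construction commutes with M\"obius transformations, and the Gauss map of the envelope is $z\mapsto z$. Replacing $y$ by $e^{-r}y$ gives the parallel surface at distance $r$. By differentiation, its induced metric is
\[
\frac{|(e^r\I+e^{-r}T[y])\,dz|^2}{4y^2}.
\]
So if $T=T[y]$ is positive definite, the envelope is immersed, its metric is at least $\sigma/4$, and its shape operator is
\begin{equation}\label{shape}
(\I+T)^{-1}(\I-T).
\end{equation}
The eigenvalues of \eqref{shape} lie in $(-1,1)$.

We also need an intrinsic form. Let $h$ be the hyperbolic metric on the unit disk $\D$. Let $u$ be a smooth function and $q$ a holomorphic quadratic differential on $\D$. Choose a locally univalent $f:\D\to\widehat\C$ with Schwarzian derivative $q$, and apply the construction locally to $\sigma=f_*(e^{2u}h)$. We call the result the \emph{Epstein surface} of $(u,q)$. It is determined up to an isometry of $\H^3$, and its Gauss map is $f$. Pulled back to $\D$, the operator $T$ is
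\begin{equation}\label{Tuq}
T(u,q)=e^{-2u}h^{-1}\left((1+|du|_h^2)h+2\Hess_hu-2\,du\otimes du-2\re q\right).
\end{equation}
Indeed, if $\sigma=e^{2\varphi}|dz|^2$, then
\[
\tfrac12\sigma(T\cdot,\cdot)=\Hess\varphi-d\varphi\otimes d\varphi+\tfrac12|\nabla\varphi|^2|dz|^2 .
\]
The $(2,0)$-part of this tensor is $(\varphi_{zz}-\varphi_z^2)dz^2$, which changes by half the Schwarzian derivative under a change of coordinate. Now \eqref{Tuq} follows from the conformal change formula for the Hessian, since $T=\I$ for the metric $h$.

\subsection{Catenoids and least area surfaces}
A spherical catenoid is a properly embedded minimal annulus in $\H^3$, invariant under the rotations about a geodesic axis and under the reflection in a plane perpendicular to that axis (\cite{Mor81,dCD83}). The \emph{solid catenoid} $K$ is the closure in $\Hbar$ of the complementary component containing the axis. It is a tubular neighborhood of the axis, and it meets $\widehat\C$ in two disjoint closed round disks.

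\begin{Def}
A {\bf handle} is a set $W=K\cup P$, where $K$ is a solid catenoid and $P$ is the closure in $\Hbar$ of a totally geodesic half-plane bounded by the axis of $K$. Its {\bf base} $W\cap\widehat\C$ consists of two disks joined by a circular arc.
\end{Def}

We can shrink $K$ toward its axis and then push it across $P$. This gives the following fact.

\begin{lem}\label{push}
Every neighborhood of a handle $W$ supports an isotopy of $\Hbar$ that moves $K$ into any prescribed neighborhood of the base of $W$.
\end{lem}

Our minimal surfaces come from the following standard existence theorem.

\begin{theorem}[\cite{MSY82,HS88}]\label{exist}
Let $V$ be a compact, orientable, irreducible Riemannian three-manifold containing no closed one-sided surface. Suppose that $\partial V$ is piecewise smooth, with weakly mean convex faces and interior dihedral angles less than $\pi$. Then every closed embedded incompressible surface of positive genus in $V$ is isotopic to an embedded minimal surface that has least area in its isotopy class.
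\end{theorem}

\section{Geometry of the model disk}

In this section we construct a disk of small curvature whose boundary separates the bases of two intersecting handles. We write $z=x_1+ix_2=e^{\tau+i\theta}$.

\subsection{Two computations}
Call a function $y$ \emph{admissible} if, on the set $\{y>0\}$, the matrix $T[y]$ is positive semidefinite, and is positive definite off the real axis. The first lemma joins two thin sectors by a neck.

\begin{lem}\label{neck}
For $A\ge20$, the function $y=1-Ax_2^2/(1+|z|^2)$ is admissible on $\C$.
\end{lem}

\begin{proof}
Put $n=1+|z|^2$, $\xi_j=x_j^2/n$ and $G=(1-\xi_2)^2+\xi_1\xi_2$. Then $A\xi_2=1-y$, and
\begin{align*}
|\nabla y|^2&=\frac{4A^2}{n}\,\xi_2G, & y_{11}&=\frac{2A}{n}\,\xi_2(1-4\xi_1),\\
y_{12}&=\frac{4Ax_1x_2}{n^2}(1-2\xi_2), & y_{22}&=-\frac{2A}{n}(1-\xi_2)(1-4\xi_2).
\end{align*}
So the entries of $\frac{n}{4A}T[y]$ are
\begin{align*}
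t_{11}&=\xi_2\big(AG-y(1-4\xi_1)\big),\\
t_{22}&=(1-y)G+y(1-\xi_2)(1-4\xi_2),\\
t_{12}&=-2y(1-2\xi_2)\,x_1x_2/n .
\end{align*}
Where $y>0$ we have $y\le1$, $\xi_2\le1/20$ and $G\ge0.9$. Therefore $t_{11}\ge17\xi_2$, $t_{22}\ge3/4$ and $t_{12}^2\le4\xi_2$. The determinant is at least $8\xi_2$.
\end{proof}

The second lemma allows the opening of the sectors to vary slowly.

\begin{lem}\label{slow}
Given $1<a_1<A$, there is $\delta>0$ such that $y=1-a(\tau)\sin^2\theta$ is admissible wherever $a_1\le a\le A$ and $|a'|,|a''|\le\delta$.
\end{lem}

\begin{proof}
In the orthonormal polar frame,
\[
|z|^2\Hess y=\begin{pmatrix}y_{\tau\tau}-y_\tau&y_{\tau\theta}-y_\theta\\ y_{\tau\theta}-y_\theta&y_{\theta\theta}+y_\tau\end{pmatrix},
\qquad |z|^2|\nabla y|^2=y_\tau^2+y_\theta^2 .
\]
Write $s=\sin\theta$. Using $as^2=1-y$, we obtain $|z|^2T[y]=\diag(s,1)\,\widetilde T\,\diag(s,1)$, where
\[
\widetilde T=4\begin{pmatrix}a^2\cos^2\theta&-ay\cos\theta\\-ay\cos\theta&a-1+y^2\end{pmatrix}
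+\begin{pmatrix}a'^2s^2+2y(a''-a')&4ya'\cos\theta\\4ya'\cos\theta&a'^2s^4+2ya's^2\end{pmatrix}.
\]
The first term has determinant $16a^2(a-1)\cos^2\theta$. Where $y>0$ we have $\cos^2\theta\ge1-1/a_1$, so this term is uniformly positive definite. The second term is $O(\delta)$.
\end{proof}

\subsection{The domain}

\begin{pro}\label{domain}
There is a smooth function $y$ on $\C$ with the following properties.
\begin{enumerate}
\item The set $\Omega=\{y>0\}$ is a bounded Jordan domain, and $\nabla y\neq0$ on $\partial\Omega$.
\item The matrix $T[y]$ is positive definite on $\Omega$.
\item There are handles $W^\pm=K^\pm\cup P^\pm$ with $W^+\cap W^-\ne\emptyset$, such that the base of $W^+$ lies in $\Omega$ and the base of $W^-$ lies in $\widehat\C\setminus\overline\Omega$.
\end{enumerate}
\end{pro}

\begin{proof}
Fix a solid catenoid $K$ whose axis joins $-1$ to $1$ and which is symmetric under $z\mapsto-\bar z$. Its two disks are compact subsets of $\C\setminus i\R$, so $|\sin\theta|\le s_0$ on them for some $s_0<1$. Choose $A\ge20$ and $a_1\in(1,A)$ with
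\[
A(1-s_0^2)>1,\qquad a_1s_0^2<1 .
\]
Put $a_0(\tau)=Ae^{2\tau}/(1+e^{2\tau})$. Then $1-a_0\sin^2\theta$ is the function of Lemma \ref{neck}.

Since $a_0$ increases to $A$, we can choose $r_1$ so large that $a_0\sin^2\theta>1$ on the disks of $K^-=ir_1K$. These disks contain $\pm ir_1$, so $a_0(\log r_1)>1$.

Take $\delta$ from Lemma \ref{slow}. Choose $\tau_0$ so large that the disks of $K^-$ lie in $\{\tau<\tau_0\}$, and that $a_0>a_1$ and $|a_0'|,|a_0''|\le\delta/2$ for $\tau\ge\tau_0$. Let $\chi$ be a cutoff function equal to $1$ for $\tau\le\tau_0$ and to $0$ for large $\tau$, and put $a=a_1+\chi\,(a_0-a_1)$. If $\chi$ decreases slowly enough, then $a$ satisfies the hypotheses of Lemma \ref{slow} for $\tau\ge\tau_0$. Hence $y_0=1-a(\tau)\sin^2\theta$ is smooth and admissible on all of $\C$.

Choose $r_2>r_1$ so large that $a=a_1$ on the disks of $K^+=r_2K$. Then $y_0>0$ on these disks and on the real axis. Finally, define
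\begin{equation}\label{y}
y=1-a(\log|z|)\sin^2\theta-\eta|z|^2 ,
\end{equation}
where $\eta>0$ is so small that $y>0$ on the disks of $K^+$ and on $[-r_2,r_2]$.

We first prove (3). Let
\begin{align*}
P^+&=\{x_2=0,\ x_1^2+t^2\le r_2^2,\ t\ge0\},\\
P^-&=\{x_1=0,\ x_2^2+t^2\ge r_1^2,\ t\ge0\}\cup\{\infty\}.
\end{align*}
Both contain the point $(z,t)=(0,r_1)$. The base of $W^+$ lies in $\Omega$ by the choice of $\eta$. We have $a>1$ for $|z|\ge r_1$, so $y<0$ at the finite points of the base of $W^-$. Also $\Omega\subset\{\eta|z|^2<1\}$. This proves (3).

For (2), substitute $y=y_0-\eta|z|^2$ in \eqref{T}. Where $y_0>0$ this gives
\[
T[y]=\frac{y}{y_0}\,T[y_0]+\eta\left(\frac{|z|^2|\nabla y_0|^2}{y_0}-4\,z\cdot\nabla y_0+4y_0\right)\I .
\]
The expression in parentheses is at least $(|z||\nabla y_0|-2y_0)^2/y_0\ge0$. On the real axis $y_0=1$ and $\nabla y_0=0$, so there it equals $4$. Since $y_0$ is admissible, (2) follows.

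For (1), consider a zero of $y$. Off the two axes, $y_\theta=-a\sin2\theta\ne0$. On the real axis, $y_\tau=-2\eta|z|^2\neq0$. On the imaginary axis, $y=0$ forces $a<1$, hence $\tau<\tau_0$ and $y_\tau=-a_0'-2\eta|z|^2<0$. Thus $\partial\Omega$ is smooth.

Every point of $\Omega$ is joined to the interval $\Omega\cap\R$ by an arc of a circle $|z|=\mathrm{const}$ along which $y$ increases. So $\Omega$ is connected. By (2), every critical point of $y$ in $\Omega$ is a nondegenerate maximum. Hence $\overline\Omega$ has positive Euler characteristic, and it is a disk.
\end{proof}

\subsection{The disk}

\begin{pro}\label{disk}
Let $f:\D\to\Omega$ be a Riemann map, and let $q$ be its Schwarzian derivative. There is a compactly supported smooth function $u$ on $\D$ such that $T(u,q)$ is positive definite and tends to $\I$ at infinity. The Epstein surface $D$ of $(u,q)$ is a complete disk of small curvature bounded by $\partial\Omega$, and its principal curvatures tend to zero at infinity.
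\end{pro}

\begin{proof}
By the Kellogg--Warschawski theorem, $f$ is smooth on $\overline\D$ with nonvanishing derivative. So the coefficient of $q$ is bounded, that is,
\begin{equation}\label{decay}
|q|_h(\zeta)\le Ce^{-2d_h(0,\zeta)} .
\end{equation}
Define $u_1$ by $f^*(y^{-2}|dz|^2)=e^{2u_1}h$. Both $y\circ f$ and $1-|\zeta|^2$ vanish simply on $\partial\D$, so $u_1$ is smooth on $\overline\D$. Hence $u_1$ is bounded, and $|du_1|_h$ and $|\Hess_hu_1|_h$ tend to zero at infinity. By Proposition \ref{domain}, $T(u_1,q)>0$.

Multiply $u_1$ by a radial cutoff equal to $1$ on the hyperbolic disk of radius $\rho$ and to $0$ outside radius $2\rho$, with gradient and Hessian $O(1/\rho)$. Call the product $u$. Outside radius $\rho$, the tensor in parentheses in \eqref{Tuq} is uniformly close to $h$ when $\rho$ is large. So $T(u,q)>0$ everywhere, and $T(u,q)\to\I$ at infinity.

The curvature statements follow from \eqref{shape}. The induced metric is at least $e^{2u}h/4$, so it is complete. The Gauss map is $f$, so the boundary of $D$ is $\partial\Omega$ by Lemma \ref{epstein}.
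\end{proof}

We now fix $\lambda<1$ larger than the supremum of the absolute principal curvatures of $D$. This is the constant of Theorems \ref{main} and \ref{closed}. The set $W^+\cup W^-$ is compact and disjoint from $\partial\Omega$. So we can also fix closed disks $B_0\subset\operatorname{int}B$ in $D$ with
\begin{equation}\label{B}
W^+\cup W^-\subset E(B_0\times\Rbar).
\end{equation}

\section{Proof of Theorem \ref{main}: barriers}

In this section $M=S\times\R$ is nearly Fuchsian, and $S$ has small curvature. We show that each approximate copy of $B$ in $S$ doubles the number of minimal surfaces that we can construct.

\subsection{Switches}

\begin{Def}
An embedded closed disk $B'\subset S$ is a {\bf switch} if, for some lift of $B'$ and some isometric identification of the universal cover of $M$ with $\H^3$, the lift of $\operatorname{int}B'\times\Rbar$ contains $W^+\cup W^-$, with the two bases at opposite ends.
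\end{Def}

The two handles of a switch embed in $\overline M$, and we label them so that $W^+$ is attached to the upper end. Handles belonging to disjoint switches are disjoint.

\begin{lem}\label{close}
If a lift of $B'$ is the image of an embedding of $B$ that is sufficiently $C^1$-close to the inclusion $B\subset\H^3$, then $B'$ is a switch. The required closeness does not depend on $M$.
\end{lem}

\begin{proof}
Let $E':B\times\Rbar\to\Hbar$ be the normal exponential map of the lift. It is uniformly close to $E$ in the closed ball model. By Lemma \ref{epstein} it is an embedding, and the frontier of its image in $\Hbar$ is $E'(\partial B\times\Rbar)$.

The compact connected set $E(B_0\times\Rbar)$ misses this frontier. It contains $E'(b,0)$, where $b$ is a fixed interior point of $B_0$. So it lies in $E'(\operatorname{int}B\times\Rbar)$. Finally, $E(B_0\times\{\pm\infty\})$ misses $E'(B\times\{\mp\infty\})$, so the two bases are at opposite ends.
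\end{proof}

\begin{lem}\label{exclusive}
Let $F\subset M$ be an embedded minimal surface isotopic to $S$, and let $W^\pm$ be the handles of a switch. If $F$ misses $K^+$, then it misses $W^+$, and likewise for $K^-$ and $W^-$. In particular, $F$ cannot miss both $K^+$ and $K^-$.
\end{lem}

\begin{proof}
The preimage $\widetilde F\subset\H^3$ is a properly embedded plane that accumulates only on the limit set. Suppose that it misses $K^+$. Let $\Pi$ be the totally geodesic plane containing $P^+\cap\H^3$. The boundary of $P^+$ consists of the axis of $K^+$ and an arc in the domain of discontinuity. Hence $\widetilde F\cap P^+$ is compact, and it is open in $\widetilde F\cap\Pi$.

Let $w$ be the hyperbolic sine of the signed distance to $\Pi$. On $\widetilde F$ it satisfies $\Delta w=2w$. It does not vanish identically, since $\widetilde F$ misses the axis. Its zero set is therefore a locally finite graph without isolated points or endpoints. If $\widetilde F\cap P^+$ were nonempty, it would contain a simple closed curve, which bounds a disk in $\widetilde F$. The maximum principle would give $w=0$ on that disk, and hence everywhere by analyticity. So $F$ misses $W^+$. The same proof applies to $W^-$.

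Finally, $W^+\cup W^-$ is connected and joins the two ends of $M$, so $F$ must meet it.
\end{proof}

\subsection{Construction of the minimal surfaces}

\begin{theorem}\label{count}
If $S$ contains $k$ disjoint switches, then $M$ contains $2^k$ distinct embedded stable minimal surfaces isotopic to $S$. It also contains $k+1$ pairwise disjoint ones.
\end{theorem}

\begin{proof}
Let $W_i^\pm=K_i^\pm\cup P_i^\pm$ be the handles of the $i$th switch. For each $i$, choose one of $K_i^+$ and $K_i^-$. By Lemma \ref{push}, an isotopy of $\overline M$ moves all the chosen solid catenoids off $S$. Applying its inverse to $S$, we obtain a surface $S'$ isotopic to $S$ that misses them.

Take $r$ large, with $S(\pm r)$ transverse to the chosen catenoids. Remove the interiors of the chosen solid catenoids from $S\times[-r,r]$, and let $V$ be the component containing $S'$. Its faces are minimal or strictly convex, and its interior dihedral angles are less than $\pi$. A sphere in $V$ bounds a ball in $M$. That ball lies in $V$, since every component of $M\setminus V$ is unbounded. So $V$ is irreducible. It contains no closed one-sided surface, since $S\times\R$ embeds in $\R^3$.

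Theorem \ref{exist} gives a least area surface $F$ isotopic to $S'$ in $V$. By the strong maximum principle $F$ misses $\partial V$, because a closed surface cannot coincide with a catenoid. Thus $F$ is a stable minimal surface in $M$ that misses all the chosen solid catenoids. By Lemma \ref{exclusive}, different choices give different surfaces. This proves the first statement.

For the second, we construct $F_0,\dots,F_k$ so that $F_j$ lies strictly above $F_{j-1}$ and misses $K_i^+$ for all $i>j$. The first part provides $F_0$. Suppose that $F_{j-1}$ has been found. By Lemma \ref{exclusive} it misses $W_i^+$ for $i\ge j$, and it meets $K_j^-$. By the strong maximum principle it meets the interior of $K_j^-$. Move $K_j^-$ by a small generic isometry of $\H^3$. We obtain a solid catenoid $K'$, lying over the same switch, whose interior meets $F_{j-1}$ and whose boundary is transverse to $F_{j-1}$.

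Choose $r'$ so that $S(r')$ lies above $F_{j-1}$ and $K'$. Apply Lemma \ref{push} in neighborhoods of the handles $W_i^+$, $i>j$, that miss $F_{j-1}\cup K'$. As before, this deforms $S(r')$ to a surface $S'$ that lies above $F_{j-1}$ and misses $K'$ and all $K_i^+$ with $i>j$.

Now take the region between $F_{j-1}$ and $S(r)$, for large generic $r$, and remove the interiors of these solid catenoids. Theorem \ref{exist} again applies to the component containing $S'$. Let $F_j$ be the resulting surface. It misses the interior of $K'$, so $F_j\ne F_{j-1}$. The strong maximum principle then shows that $F_j$ misses the whole boundary of the region. This completes the induction.
\end{proof}

\section{Proof of Theorem \ref{main}: closed surfaces}

It remains to find closed surfaces of small curvature with many switches. We obtain them by summing the data $(u,q)$ of Proposition \ref{disk} over a Fuchsian group.

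\subsection{Poincar\'e series}

\begin{pro}\label{series}
There is a constant $L$ with the following property. Let $X$ be a closed oriented hyperbolic surface containing $k$ disjoint embedded open disks of radius $L$. Then $X$ is a component of the conformal boundary of a nearly Fuchsian manifold $S\times\R$, where $S$ has principal curvatures in $(-\lambda,\lambda)$ and contains $k$ disjoint disks satisfying the hypothesis of Lemma \ref{close}.
\end{pro}

\begin{proof}
Write $X=\D/\Gamma$. Choose automorphisms $\phi_1,\dots,\phi_k$ of $\D$ that send lifts of the $k$ centers to $0$, and put
\[
U=\sum_{i=1}^k\sum_{\gamma\in\Gamma}u\circ\phi_i\circ\gamma,\qquad
Q=\sum_{i=1}^k\sum_{\gamma\in\Gamma}(\phi_i\circ\gamma)^*q .
\]
The terms correspond to the lifts $p$ of the centers, and these are at mutual distance at least $2L$. The unit disks about them are disjoint. Comparing a sum with an integral, we get for every $\zeta\in\D$
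\begin{equation}\label{tail}
\sum_{d_h(\zeta,p)\ge L}e^{-2d_h(\zeta,p)}\le C\int_{L-1}^\infty e^{-2r}\sinh r\,dr\le C'e^{-L},
\end{equation}
with absolute constants. By \eqref{decay}, $Q$ converges to a $\Gamma$-invariant holomorphic quadratic differential.

Take $L$ so large that the disk of radius $L$ about $0$ contains the support of $u$ and the parameter domain of $B$. Each $\zeta$ is at distance less than $L$ from at most one lift $p$. If there is one, then after applying the corresponding automorphism we have $U=u$ and $Q=q+O(e^{-L})$ near $\zeta$. Thus
\[
T(U,Q)=T(u,q)+O(e^{-L}).
\]
If there is none, then $U=0$ near $\zeta$ and $T(U,Q)=\I+O(e^{-L})$ at $\zeta$.

For large $L$, independent of $X$ and $k$, the Epstein surface of $(U,Q)$ is therefore an immersion with principal curvatures in $(-\lambda,\lambda)$. It is equivariant, because $U$ and $Q$ are invariant. By \S 2.1 it defines a nearly Fuchsian manifold $S\times\R$. The Gauss map is holomorphic, and identifies $X$ with one conformal boundary.

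Near the $i$th center, use the coordinate $\phi_i$, and normalize the solution of the Schwarzian equation for $Q$ to have the same $2$-jet as $f$ at $0$. By \eqref{tail}, this solution converges to $f$ on compact sets as $L\to\infty$, uniformly in $X$, $k$ and $i$. So the Epstein immersion converges smoothly to that of $(u,q)$ over $B$. This gives the required $k$ disks.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the surface of genus $g$ obtained from the regular hyperbolic $4g$-gon with angle sum $2\pi$. The inradius $r_g$ of this polygon satisfies $\cosh r_g=\cot(\pi/4g)\ge g$. For large $g$, take a maximal $2L$-separated set in the concentric disk of radius $r_g-L$. The disks of radius $2L$ about its points cover that disk, so it has
\[
k\ge\frac{\cosh(r_g-L)-1}{\cosh 2L-1}\ge cg
\]
points, where $c>0$ depends only on $L$. The open disks of radius $L$ about them are disjoint and embedded in $X$.

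Apply Proposition \ref{series}. Under a small deformation of the holonomy, the equivariant immersion can be deformed with it, by a change that is $C^2$-small on a fundamental domain. So the curvature bound and the hypothesis of Lemma \ref{close} hold on an open subset of the quasi-Fuchsian space. Theorem \ref{count} completes the proof.
\end{proof}

\section{Applications}

\subsection{Flows, foliations and the Plateau problem}

\begin{cor}
Let $M=S\times\R$ be one of the manifolds constructed in \S 5.
\begin{enumerate}
\item For large $r$, the surfaces $S(r)$ and $S(-r)$ are strictly convex graphs over $S$ of small curvature, and their mean curvature flows have no common limit. This remains true if they are continued as level set flows.
\item $M$ has no foliation by constant mean curvature surfaces isotopic to $S$ whose mean curvature increases strictly from the lower end to the upper end.
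\item The limit set spans a complete disk of small curvature, and also infinitely many stable minimal disks.
\end{enumerate}
\end{cor}

\begin{proof}
Take two disjoint minimal surfaces from Theorem \ref{count}. By the avoidance principle, the two flows in (1) stay on opposite sides of the region between them.

Suppose there were a foliation as in (2). By the maximum principle, the highest leaf meeting a closed minimal surface has nonpositive mean curvature, and the lowest has nonnegative mean curvature. These leaves must then coincide with the unique minimal leaf. So $M$ would have only one closed minimal surface.

For (3), a cover of $S$ of degree $d$ contains at least $d$ disjoint switches. Apply Theorem \ref{count} to it, lift to $\H^3$, and let $d\to\infty$.
\end{proof}

Part (2) shows that the conjecture attributed to Thurston on constant mean curvature foliations of almost Fuchsian manifolds (see \cite{CMS22,HLZ23}) cannot be extended to the nearly Fuchsian class. It does not decide the conjecture itself. Part (3) shows that the uniqueness criterion of \cite[Corollary 1.4]{HLS23} fails if the surface of small curvature is not assumed minimal.

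\subsection{Closed hyperbolic three-manifolds}
Theorem \ref{closed} will follow from Theorem \ref{count} and the next result.

\begin{theorem}\label{approx}
Let $N$ be a closed oriented hyperbolic three-manifold, and let $0<\lambda<1$. Let $D\subset\H^3$ be a complete disk whose principal curvatures lie in $(-\lambda,\lambda)$ and tend to zero at infinity. For every compact disk $B\subset D$, the projection $B\to N$ extends to an immersion of a closed connected orientable surface $S\supset B$ with principal curvatures in $(-\lambda,\lambda)$.
\end{theorem}

We first extend $B$ to a surface whose boundary follows long closed geodesics. We then close it up with pieces of the surfaces of Kahn and Markovi\'c. Cutting and regluing their surfaces along a common geodesic is an idea from \cite{KM12b}.

We use a small parameter $\varepsilon$ and a large parameter $R$. The symbol $o(1)$ denotes quantities that tend to zero with $\varepsilon$, uniformly for $R\ge R_0(\varepsilon)$.

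A closed geodesic $\gamma$ is \emph{good} if its complex length is within $2\varepsilon$ of $2R$. A \emph{slow field} along a good geodesic is a unit normal field that turns at constant speed relative to parallel transport, by a total angle less than $2\varepsilon$. Exactly one slow field passes through each unit normal vector. A pair of pants in $N$ is \emph{good} if its three complex half-lengths are within $\varepsilon$ of $R$. Its \emph{feet} on a cuff are the initial vectors of the short orthogeodesics to the other two cuffs. They lie on one slow field, which together with the tangent vector gives a frame at each point of the cuff.

\begin{theorem}[\cite{KM12a,KW21}]\label{KMW}
Let $\gamma$ be a good geodesic, and let $w_0$ be a unit normal vector to $\gamma$.
\begin{enumerate}
\item There is a closed $(1+o(1))$-quasi-Fuchsian surface in $N$, assembled from good pants, one of which has $\gamma$ as a cuff with a foot within $o(1)$ of $w_0$.
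\item This surface has a Fuchsian model assembled from pants with cuffs of length $2R$. In the universal covers, the frames along the cuffs of the model correspond to those along the cuffs of the surface. The correspondence changes the relative position of any two frames based at distance at most $3$ by $o(1)$.
\end{enumerate}
\end{theorem}

Part (1) combines the equidistribution of feet with the fact that all the good pants can be used in one closed assembly; see also \cite[Theorem 1.3 and \S 3]{AlA23}. Part (2) is the bounded distortion theorem for good assemblies (\cite[\S 2 and Appendix]{KW21}).

For a slow field $v$, define the \emph{ribbon}
\[
Y(\gamma,v):(s,t)\mapsto\exp_{\gamma(s)}(t\,v(s)),\qquad |t|\le6 .
\]
It is an immersed annulus with second fundamental form $o(1)$. Suppose that another surface with second fundamental form $o(1)$ is $o(1)$-close in $C^1$ to part of a ribbon, or of a totally geodesic strip. Then it is the normal graph of a function of $C^2$-norm $o(1)$. Multiplying that function by a cutoff, we can pass from one surface to the other over a unit width, keeping the second fundamental form $o(1)$. We call this \emph{interpolation}.

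\begin{lem}\label{cap}
Let $\gamma$ be a good geodesic and $v$ a slow field. There is a compact immersed surface with second fundamental form $o(1)$ and exactly two boundary circles, each having the part $0\le t\le3$ of $Y(\gamma,v)$ as a collar, with boundary $t=0$.
\end{lem}

\begin{proof}
Let $w$ be any slow field along $\gamma$, and apply Theorem \ref{KMW} to one of its vectors. The slow field through the resulting foot is $o(1)$-close to $w$. Let $F$ be the least area representative of the resulting surface. By Seppi's estimate (\cite{Sep16}), its principal curvatures are $o(1)$. Hence the convex hull of its limit set lies within $o(1)$ of its lift $\widetilde F$. On a ball of fixed radius about any point $x$ of the lifted cuff $\widetilde\gamma$, both are therefore $o(1)$-close to a plane $\Pi$.

Every point of the Fuchsian model is within distance $1$ of a cuff. By Theorem \ref{KMW}(2), some point of a lifted cuff lies within distance $4$ of $x$, at distance at least $1/2$ from $\widetilde\gamma$, and within $o(1)$ of the plane tangent to $\widetilde\gamma$ and $w$ at $x$. This point and $\widetilde\gamma$ lie in the convex hull. So that plane is $o(1)$-close to $\Pi$ near $x$.

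It follows that $\widetilde F/\langle\gamma\rangle$ contains an embedded annulus that is $o(1)$-close to $Y(\gamma,w)$. By Scott's theorem (\cite{Sco78}), this annulus embeds in a finite cover of $F$.

Let $w'$ be a slow field making an angle at most $\varepsilon$ with $w$. Remove the part $|t|<4$ of the annulus from the finite cover. On the negative side, interpolate to $Y(\gamma,w)$ and continue this ribbon up to $t=0$. On the positive side, do the same with $Y(\gamma,w')$. We get a compact surface $F(w,w')$ whose two boundary collars leave $\gamma$ in the directions $-w$ and $w'$.

Choose slow fields $v_0=-v,v_1,\dots,v_n=v$ with consecutive angles at most $\varepsilon$. The surfaces $F(v_{j-1},v_j)$ and $F(v_j,v_{j+1})$ fit together smoothly along the two halves of $Y(\gamma,v_j)$. After these gluings two collars remain, and both leave $\gamma$ in the direction $v$.
\end{proof}

\begin{lem}\label{bands}
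For small $\varepsilon$ and all large $R$, the projection $B\to N$ extends to an immersion of a compact surface $Z$ with principal curvatures in $(-\lambda,\lambda)$ and with the following property. Each boundary circle of $Z$ has as a collar the part $2\le t\le3$ of a ribbon along a good geodesic, with boundary $t=3$.
\end{lem}

\begin{proof}
Take an intrinsic circle in $D$ with fixed center and large radius $\rho=\rho(\varepsilon)$. Place on it equally spaced points $p_1,\dots,p_m$, with spacing close to $1$. Draw from each $p_j$ the outward radial segment of length $20$. Let $D_0$ be the union of the disk of radius $\rho+1$ and the strips of half-width $5$ along these segments.

As $\rho\to\infty$, the surface near $p_j$ converges to a totally geodesic plane. By the Riccati equation, the circle converges to a horocycle. In a half-plane model of the limit plane, the horocycle is at height $1$, and the segments descend vertically toward the integers. We call this the limit picture.

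At the end of the $j$th segment, take the positive frame $(e_1,e_2,e_3)$, where $e_1$ points outward and $e_2$ is tangent to $D$ and points toward the next segment. The frame flow of $N$ is mixing (\cite{Moo66}). So for every large $\ell$, there is an orbit segment of length $\ell$ that starts as close as we like to $(e_1,e_2,e_3)$ and ends as close as we like to $(-e_1,e_2,-e_3)$. Along it take the totally geodesic band of half-width $5$ tangent to the second frame vector, prolonged by one unit at each end.

Take two copies of $D_0$, and join their $j$th strips by this band, interpolating on the overlaps. We obtain an immersed sphere with $m$ holes, denoted $Z_0$. Wherever it differs from $D$, its second fundamental form is $o(1)$.

The $j$th boundary curve follows two bands and makes two turns, one in each copy of $D_0$. Frame it by the forward direction of the bands and the sideways direction pointing out of $Z_0$. Identify frames with elements of $PSL(2,\C)$, so that the frame flow is right multiplication by $\alpha_\ell=\diag(e^{\ell/2},e^{-\ell/2})$. The holonomy of the curve is then $\alpha_\ell\,b\,\alpha_\ell\,b'$, where $b$ and $b'$ are as close as we like to a fixed $b^0\in PSL(2,\R)$.

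The element $b^0$ describes the turn in the limit picture, from the line ascending from $0$ to the line descending to $1$. These two endpoints differ, so $b^0_{11}\ne0$. The trace of the holonomy is
\[
\pm e^\ell\,b_{11}b'_{11}+O(1).
\]
Take $\ell=R-2\log|b^0_{11}|$. If $\rho$ is large, the errors at the ends of the bands are small, and $R$ is large, then the closed geodesic $\gamma_j$ homotopic to this curve is good.

The same matrix product shows that, near each turn, the two fixed points of the holonomy are $o(1)$-close to the points $0$ and $1$ of the limit picture. So $\gamma_j$ is there $o(1)$-close to the semicircle joining them. Along each band, convexity of the distance function keeps $\gamma_j$ within $o(1)$ of the plane of the band, and within $1/10$ of its center line.

On each of these four pieces, $\gamma_j$ thus stays $o(1)$-close to one plane. Its outward normal direction in that plane is therefore $o(1)$-close to a parallel field. Since there are only four pieces, the outward direction is $o(1)$-close to one slow field $v_j$ along all of $\gamma_j$.

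Hence $Z_0$ contains an annulus, parallel to its $j$th boundary curve, that is $o(1)$-close to the part $1\le t\le3$ of $Y(\gamma_j,v_j)$. These annuli are disjoint from each other and from $B$. Indeed, in the bands they lie on opposite sides of the center lines, and in the limit picture they lie under different semicircles. Interpolate to the ribbons on $1\le t\le2$, follow the ribbons on $2\le t\le3$, and discard what lies beyond. The result is $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Take two copies of the surface $Z$ of Lemma \ref{bands}. For each $j$, take the surface given by Lemma \ref{cap} for $(\gamma_j,v_j)$, and remove the part $0\le t<2$ of its two collars. Glue the remaining parts $2\le t\le3$ to the $j$th collars of the two copies of $Z$. We obtain a closed immersed surface, whose principal curvatures lie in $(-\lambda,\lambda)$ if $\varepsilon$ is small. Take a component containing $B$, and pass to its orientation cover if necessary.
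\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Write $N=\H^3/G$. Apply Theorem \ref{approx} to $N$, or to its orientation cover, with the disks $B\subset D$ of \S 3. We obtain a surface $S$ of some genus $g_1$, with quasi-Fuchsian group $\Gamma\subset G$. By \eqref{B}, the disk $B$ is a switch in $S$.

A cyclic cover $S_d\to S$ of degree $d$ has genus $g=d(g_1-1)+1$ and contains $d$ disjoint switches. Let $\Gamma_d$ be its group. Theorem \ref{count} gives $2^d$ embedded stable minimal surfaces in $\H^3/\Gamma_d$. They project to minimal immersions in $N$ homotopic to $S_d$.

Let $G_\Lambda\subset G$ be the stabilizer of the limit set. It acts properly on the convex hull, on which $\Gamma$ acts cocompactly, so $m=[G_\Lambda:\Gamma]$ is finite. Suppose that two of our minimal surfaces have the same image in $N$. By analyticity, their preimages in $\H^3$ differ by an element of $G$. This element preserves their common ideal boundary, so it lies in $G_\Lambda$. Thus at most $[G_\Lambda:\Gamma_d]=dm$ of the surfaces share an image.

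There are therefore at least $2^d/(dm)$ distinct images. For large $d$ this exceeds $2^{c(N)g}$, with $c(N)=1/(2g_1)$.
\end{proof}

\end{document}
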